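\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal A}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\ep{\varepsilon}
\def\ov{\overline}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\diam}{diam}
\def\di{\,\mathrm{d}}
\newcommand{\setsep}{;\,}

\title[Multipliers of fragmented affine functions]{A short proof of the boundary integral representation of multipliers of fragmented affine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short self-contained proofs of two theorems of Kalenda, Rondo\v{s} and Spurn\'y on a compact convex set $X$: the general boundary integral representation of multipliers, and the fact that the monotone sequential closure of the space $A_f(X)$ of fragmented affine functions is determined by extreme points. Our proof of the latter uses only the Hahn--Banach and Krein--Milman theorems. It applies to the whole sequential closure of $A_f(X)$, and so it also answers a question of these authors.
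\end{abstract}

\maketitle

\section{Introduction}

We study spaces of bounded affine functions on a compact convex set $X$ through their restrictions to the set $\ext X$ of extreme points. Let $H$ be a linear space with $A_c(X)\subset H\subset A_b(X)$, where $A_c(X)$ and $A_b(X)$ consist of the continuous and of the bounded affine functions on $X$, respectively. It is \emph{determined by extreme points} if
$$\inf h(\ext X)\le h\le\sup h(\ext X)\quad\mbox{for each }h\in H.$$
A function $m\in H$ is a \emph{multiplier} if for each $a\in H$ there is $b\in H$ with $b=ma$ on $\ext X$. It is a \emph{strong multiplier} if $b$ can be chosen so that $b=ma$ almost everywhere with respect to every maximal probability measure on $X$. These functions form linear spaces $M(H)$ and $M^s(H)$. By $H^\sigma$ and $H^\mu$ we denote the smallest families which contain $H$ and are closed under pointwise limits of bounded sequences and of bounded monotone sequences, respectively.

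For certain spaces generated by continuous or semicontinuous affine functions, Edwards \cite{edwards} and Smith \cite{smith} identified the multipliers with the bounded functions measurable with respect to a $\sigma$-algebra on $\ext X$. Kalenda, Rondo\v{s} and Spurn\'y \cite{krs} carried this theory over to monotone limits of fragmented affine functions. Their result has two parts. The first is the following abstract theorem, see \cite[Theorem 8.4]{krs}. (There $H$ is also assumed to be norm-closed, which we shall not need.)

\begin{thma}\label{T:A}
Let $H$ be a linear space with $A_c(X)\subset H\subset A_b(X)$. Suppose that $H$ is determined by extreme points and that $H^\mu=H$.
\begin{enumerate}[$(i)$]
\item The following two families are $\sigma$-algebras on $\ext X$:
\begin{align*}
\A_H&=\{E\subset\ext X\setsep 1_E=m|_{\ext X}\mbox{ for some }m\in M(H)\},\\
\A^s_H&=\{E\subset\ext X\setsep 1_E=m|_{\ext X}\mbox{ for some }m\in M^s(H)\}.
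\end{align*}
\item A bounded function on $\ext X$ extends to an element of $M(H)$ if and only if it is $\A_H$-measurable. The same holds for $M^s(H)$ and $\A_H^s$.
\item For each $x\in X$ there is exactly one probability measure $\mu_x$ on $\A_H$ such that $m(x)=\int_{\ext X}m\di\mu_x$ for all $m\in M(H)$.
\end{enumerate}
\end{thma}

The second and deeper part, \cite[Theorem 7.4]{krs}, verifies the hypothesis for the space generated by $A_f(X)$, the fragmented affine functions.

\begin{thma}\label{T:B}
The space $(A_f(X))^\mu$ is determined by extreme points.
\end{thma}

For $A_f(X)$ itself this is due to Dost\'al and Spurn\'y \cite{ds}, who used a lemma on extreme points of continuity from \cite{ggms}. Rondo\v{s} and Spurn\'y \cite{rs} extended their result to convex functions. The proof of Theorem~\ref{T:B} in \cite{krs}, the only one known to us, continues this line. It uses the barycentric formula for fragmented affine functions, representing measures carried by $\ov{\ext X}$, Choquet's theorem that $\ext X$ is a Baire space, two lemmas from \cite{rs}, and an approximation by convex and concave functions adapted from \cite{smith}.

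We prove Theorem~\ref{T:B} without any of these tools. Given a function $f$ with a positive value, we repeatedly shrink a slice of $X$, using a single elementary lemma, and obtain a nonempty closed face on which $f$ is positive. Monotonicity plays no role, so we get the same conclusion for $(A_f(X))^\sigma$. This answers \cite[Question 7.6]{krs}.

For Theorem~\ref{T:A} we keep the starting point of \cite{krs}, that multipliers form an algebra closed under monotone limits, and shorten the rest. The original argument goes on through norm-closedness, the Weierstrass theorem, the lattice property, closedness under arbitrary bounded sequential limits, a lemma quoted from \cite{edwards}, and the representation of functionals by finitely additive measures. We only iterate one cubic polynomial and approximate by simple functions.

Section~\ref{s:basic} fixes the terminology. Theorem~\ref{T:B} is proved, in its stronger form, in Section~\ref{s:det}, and Theorem~\ref{T:A} in Section~\ref{s:rep}. No result of \cite{krs} is used.

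\section{Basic notions}\label{s:basic}

This section lists the definitions and the few standard facts that we need. All vector spaces and functions are real. A sequence of functions is called bounded if it is uniformly bounded. We write $[f\ge0]$ for the set where $f\ge0$, and similarly for other conditions.

\subsection{Compact convex sets}

Throughout, $X$ is a nonempty compact convex subset of a Hausdorff locally convex space. A convex set $F\subset X$ is a \emph{face} if $y,z\in F$ whenever $y,z\in X$ and $\frac12(y+z)\in F$. By the Krein--Milman theorem a nonempty closed face has an extreme point, and this point belongs to $\ext X$.

We use the Hahn--Banach theorem in the following form. If a point of a locally convex space is not in the closure of a convex set $C$, then some continuous affine function is strictly positive at the point and strictly negative on $C$.

A Radon probability on $X$ is \emph{maximal} if it is maximal in the Choquet order. All we need to know is that the Dirac measures at extreme points are maximal (see \cite[Chapter I]{alfsen}).

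\subsection{Fragmented affine functions and their limits}\label{ss:fr}

A function $f\colon X\to\er$ is \emph{fragmented} if, for each $\ep>0$, every nonempty closed set $T\subset X$ has a nonempty relatively open subset $U$ with $\diam f(U)<\ep$. Passing to closures, we see that the same then holds for every nonempty $T\subset X$. Applying this twice shows that a sum of two fragmented functions is fragmented.

A fragmented affine function is bounded. Indeed, it is bounded on a neighborhood $U$ of some point $x$, and $(1-t)x+tX\subset U$ for some $t\in(0,1)$ by compactness. Thus $A_f(X)$ is a linear space between $A_c(X)$ and $A_b(X)$.

Put $V_0=A_f(X)$. For $0<\alpha<\omega_1$ let $V_\alpha$ consist of the pointwise limits of bounded sequences from $\bigcup_{\beta<\alpha}V_\beta$. These linear subspaces of $A_b(X)$ increase with $\alpha$, and their union is
$$V=(A_f(X))^\sigma.$$
The \emph{class} of $g\in V$ is the least $\alpha$ with $g\in V_\alpha$. For each $g$ of positive class we fix, once and for all, a bounded sequence $(g_n)$ of functions of smaller class which converges pointwise to $g$.

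The set $W=(A_f(X))^\mu\subset V$ is a linear space too. Indeed, for $f\in W$ and $c\in\er$ the family $\{g\in W\setsep f+cg\in W\}$ is closed under bounded monotone limits. Hence it equals $W$, first for $f\in A_f(X)$ and consequently for all $f\in W$.

\section{Determinacy by extreme points}\label{s:det}

In this section we show that $V$ is determined by extreme points. Set
$$P=\{p\in V\setsep \sup p>0\},$$
the supremum being taken over $X$. We call the sets $[p\ge0]$, $p\in P$, \emph{slices}. They are nonempty and convex, but they need not be closed.

The idea of trapping an extreme point in a decreasing sequence of slices comes from Choquet's proof that $\ext X$ is a Baire space (see \cite[Theorem I.5.13]{alfsen}). Our slices are given by discontinuous functions, so the difficulty is to keep their intersection closed and nonempty. The next lemma serves this purpose. Its part $(a)$ takes the place of \cite[Lemma II.2]{ggms} in the argument of \cite{ds}. The perturbation in part $(b)$ is of the kind familiar from Simons' inequality \cite{simons}.

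\begin{lemma}\label{L:slice}
Let $p\in P$ and $k\in\en$, and let $g\in V$ have a strictly positive infimum on $[p\ge0]$. Then there is $q\in P$ such that $p\ge\frac12\sup p$ on $[q\ge0]$ and the following holds.
\begin{enumerate}[$(a)$]
\item If $g$ has class $0$, then $g\ge0$ on the closure of $[q\ge0]$.
\item If $g$ has positive class, then for some $n\ge k$ the function $g_n$ has a strictly positive infimum on $[q\ge0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $g$, and in case $(b)$ all the $g_n$, by a positive constant, we may assume that $g\ge2$ on $[p\ge0]$. Multiplying then $p$ by a positive constant, we may assume that $s=\sup p$ satisfies $s\ge1$ and that $g$, and in case $(b)$ each $g_n$, is at most $s/2$ on $X$. The set $T=[p>s-1]$ is nonempty and $g\ge2$ on $T$.

$(a)$: As $g$ is fragmented, there is an open subset $U$ of $X$ which meets $\ov T$ and satisfies $\diam g(U\cap\ov T)<1$. Pick $x\in U\cap T$. Since $g(x)\ge2$, we have $g>1$ on $U\cap\ov T$.

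Let $Z$ be the closure of the graph of $p$ in $X\times\er$. It is compact and convex, and its subset
$$C=\{(y,t)\in Z\setsep t+g(y)\le s\}$$
is convex. If $(y,t)\in Z$ and $t>s-1$, then $y\in\ov T$. Therefore the neighborhood $U\times(s-1,\infty)$ of $(x,p(x))$ is disjoint from $C$. By the Hahn--Banach theorem there are $a\in A_c(X)$ and $\lambda\in\er$ such that the function $\ell(y,t)=a(y)+\lambda t$ is strictly positive at $(x,p(x))$ and strictly negative on $C$. Put $q=a+\lambda p$. Then $q\in P$, because $q(x)>0$.

The compact set $K=Z\cap[\ell\ge0]$ is disjoint from $C$, so
$$t>s-g(y)\ge s/2\quad\mbox{and}\quad g(y)>s-t\ge0\qquad\mbox{for }(y,t)\in K.$$
If $q(y)\ge0$, then $(y,p(y))\in K$. Hence $p>s/2$ on $[q\ge0]$, and the projection of $K$ to $X$ is a closed set containing $[q\ge0]$ on which $g>0$.

$(b)$: Pick $x\in T$. Then $p(x)+g(x)>s+1$, so for some $n\ge k$ the function $q=p+g_n-s-1$ is strictly positive at $x$. Thus $q\in P$. On $[q\ge0]$ we have $p\ge s+1-g_n>s/2$ and $g_n\ge s+1-p\ge1$.
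\end{proof}

We now iterate the lemma. The resulting theorem contains Theorem~\ref{T:B}.

\begin{thm}\label{T:det}
For every compact convex set $X$, the space $(A_f(X))^\sigma$ is determined by extreme points.
\end{thm}

\begin{proof}
We show that each $f\in P$ is strictly positive at some extreme point. Applied to $f=\pm h-c$, where $h\in V$ and $c<\sup(\pm h)$, this gives the theorem.

Fix a map $j\colon\en\to\en$ which satisfies $j(k)\le k$ and attains each value infinitely often. We construct functions $p_0,p_1,\ldots\in P$ whose slices $S_k=[p_k\ge0]$ satisfy
\begin{equation}\label{eq:deep}
S_{k+1}\subset[p_k\ge\tfrac12\sup p_k]\subset S_k,\qquad k\ge0.
\end{equation}
Along the way we build a list of functions from $V$. At the beginning of step $k\ge1$ the list is finite, it has at least $k$ terms, and each term has a strictly positive infimum on $S_k$.

We begin with $p_0=f$, $p_1=f-\frac12\sup f$ and the list whose only term is $p_0$. In step $k$ we apply Lemma~\ref{L:slice} to $p_k$, to $k$ and to the $j(k)$-th term $g$ of the list, and we put $p_{k+1}=q$. We then append $p_k$ to the list, and in case $(b)$ also the function $g_n$ provided by the lemma. The lemma gives \eqref{eq:deep} and shows that all terms of the new list have a strictly positive infimum on $S_{k+1}$.

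By compactness, the closed convex set $F=\bigcap_k\ov{S_k}$ is nonempty. We claim that $g\ge0$ on $F$ for every $g$ which is ever listed, and we argue by induction on the class of $g$. Note that the lemma is applied to $g$ in infinitely many steps. If $g$ has class $0$, the claim follows from $(a)$. Otherwise, by $(b)$, the function $g_n$ is listed for arbitrarily large $n$. These functions have smaller class, so they are nonnegative on $F$, and so is their limit $g$.

Every $p_k$ is listed, hence $F=\bigcap_kS_k$. If $y,z\in X$ and $w=\frac12(y+z)\in F$, then \eqref{eq:deep} gives
$$p_k(y)=2p_k(w)-p_k(z)\ge\sup p_k-p_k(z)\ge0\quad\mbox{for all }k.$$
So $y\in F$, and likewise $z\in F$. Thus $F$ is a nonempty closed face, and it contains an extreme point of $X$. Finally, $f>0$ on $S_1\supset F$.
\end{proof}

\begin{remark}
On a compact space, functions of the first Borel class, and in particular semicontinuous functions, are fragmented \cite[Theorem 2.3]{koumou}. So Theorem~\ref{T:det} also covers the sequential closure of the affine functions of the first Borel class, which is the other space in \cite[Question 7.6]{krs}. For the same reason it contains \cite[Theorem 7.3]{krs}, on the sequential closure of differences of semicontinuous affine functions, which was derived there from a representation theorem of Teleman.
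\end{remark}

\section{Integral representation of multipliers}\label{s:rep}

We turn to Theorem~\ref{T:A}. The following lemma is a known form of the functional monotone class theorem (cf.\ \cite[Lemma 3.5]{edwards}). We prove it by a monotone polynomial recursion, in the spirit of the classical recursion for $\sqrt t$ used in proofs of the Stone--Weierstrass theorem. Here the recursion produces characteristic functions directly.

\begin{lemma}\label{L:algebra}
Let $A$ be an algebra of bounded functions on a set $\Gamma$ which contains the constants and is closed under pointwise limits of bounded non-decreasing sequences. Then $\A=\{E\subset\Gamma\setsep 1_E\in A\}$ is a $\sigma$-algebra and $A$ is the space of all bounded $\A$-measurable functions.
\end{lemma}

\begin{proof}
The family $\A$ contains $\Gamma$ and is closed under complements, finite intersections and increasing countable unions, so it is a $\sigma$-algebra. A bounded $\A$-measurable function $u$ is the non-decreasing limit of the simple functions $2^{-n}\lfloor2^nu\rfloor\in A$, so $u\in A$.

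For the converse it is enough to show that $[u>0]\in\A$ whenever $u\in A$ and $|u|\le\frac12$, since we may subtract constants and rescale. Consider the polynomial
$$Q(t)=t+t^2(1-t)=t(1+t-t^2)=1-(1-t)^2(1+t).$$
These three expressions show that $Q(t)\ge t$ on $[-\frac12,1]$ and that $Q$ maps each of the intervals $[-\frac12,0]$ and $(0,1]$ into itself. Its only fixed points are $0$ and $1$. Hence the iterates of $Q$ increase to $0$ on the first interval and to $1$ on the second. So the functions $u,Q(u),Q(Q(u)),\dots$, which belong to $A$, increase to $1_{[u>0]}$.
\end{proof}

The hypotheses of the lemma are checked for multipliers as in \cite[Propositions 4.10 and 8.2]{krs}, except that we treat both kinds of multipliers at once.

\begin{proof}[Proof of Theorem~\ref{T:A}]
Since $H$ is determined by extreme points, the restriction map $R\colon h\mapsto h|_{\ext X}$ is one-to-one on $H$, and $Rh\ge0$ implies $h\ge0$. Using also $H^\mu=H$, we get:
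\begin{itemize}
\item[$(*)$] If a sequence in $H$ is bounded and non-decreasing on $\ext X$, then it is so on $X$, and its limit belongs to $H$.
\end{itemize}

$(i)$ and $(ii)$: Let $M$ be $M(H)$ or $M^s(H)$. In the first case let $f\sim g$ mean that $f=g$ on $\ext X$. In the second case let it mean that $f=g$ almost everywhere with respect to every maximal measure. Either relation is an equivalence which respects linear combinations, products and pointwise limits of sequences, and which implies equality on $\ext X$. In both cases
$$M=\{m\in H\setsep\forall a\in H\;\exists b\in H\colon b\sim ma\}.$$
This is a linear space containing the constants. We show that Lemma~\ref{L:algebra} applies to $A=R(M)$, which yields $(i)$ and $(ii)$.

Let $m_1,m_2\in M$, and choose $m\in H$ with $m\sim m_1m_2$. Given $a\in H$, choose $b',b\in H$ with $b'\sim m_2a$ and $b\sim m_1b'$. Then $b\sim ma$. Hence $m\in M$, and $A$ is an algebra.

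Let $(m_n)$ be a sequence in $M$ which is bounded and non-decreasing on $\ext X$, and let $m\in H$ be its limit given by $(*)$. For $a\in H$ with $a\ge0$ choose $b_n\in H$ with $b_n\sim m_na$. By $(*)$ the sequence $(b_n)$ has a limit $b\in H$, and $b\sim ma$. Every element of $H$ is a difference of two nonnegative ones, so $m\in M$. Thus $A$ is closed under limits of bounded non-decreasing sequences.

$(iii)$: For $u\in R(M(H))$ put $\varphi(u)=(R^{-1}u)(x)$. This is a positive linear functional with $\varphi(1)=1$, and by $(*)$ it preserves limits of bounded non-decreasing sequences. Therefore $\mu_x(E)=\varphi(1_E)$ defines a probability measure on $\A_H$. The equality $\varphi(u)=\int u\di\mu_x$ holds for simple functions, and so, by $(ii)$ and monotone convergence, for all $u\in R(M(H))$. Uniqueness follows by taking $u=1_E$.
\end{proof}

Combining Theorems~\ref{T:A} and~\ref{T:det}, we obtain the representation for fragmented functions.

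\begin{cor}
Assertions $(i)$--$(iii)$ of Theorem~\ref{T:A} hold for every linear space $H$ with $A_c(X)\subset H=H^\mu\subset(A_f(X))^\sigma$. In particular, they hold for $(A_f(X))^\mu$ and for $(A_f(X))^\sigma$.
\end{cor}

\end{document}
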